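\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lm}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\mult}{mult}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\half}{\frac{1}{2}(1,1,1)}

\title{Birationally rigid Fano $3$-folds in high codimension}
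\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Birational rigidity; Fano varieties; Sarkisov program; graded rings}
\subjclass[2020]{14E05, 14E07, 14E08 and 14J45}

\begin{document}

\begin{abstract}
We prove that a general double cover of a quartic symmetroid $3$-fold, embedded in $\PP(1,2,2,2,2,3,3,3,3)$, is a birationally rigid prime Fano $3$-fold of codimension $5$. This answers a question of Duarte Guerreiro and Okada. Allowing torsion in the class group, we obtain birationally superrigid Fano $3$-folds in codimension $11$ and birationally rigid ones in codimension $14$. Hence the bound of $4$ or $5$ on the codimension of a rigid Fano $3$-fold, proposed by Ahmadinezhad and Okada, does not hold.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
We work over $\C$. A Fano $3$-fold is always assumed to be $\Q$-factorial and terminal, with Picard number $1$.

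The Minimal Model Program takes a uniruled $3$-fold to a Mori fibre space (Mfs), see Definition~\ref{Mfs}. The outcome is usually far from unique. The set of all outcomes, up to square birational equivalence, is called the pliability \cite{CM}. Iskovskikh and Manin \cite{IM} discovered, in their proof of the non-rationality of smooth quartic $3$-folds, the phenomenon that is now described as follows.

\begin{defi}
A Fano $3$-fold $X$ is {\it birationally rigid} if every Mfs birational to $X$ is isomorphic to $X$. It is {\it birationally superrigid} if, in addition, $\Bir(X)=\Aut(X)$. It is {\it solid} if it is not birational to any Mfs over a base of positive dimension.
\end{defi}

\subsection*{Rigidity and codimension}
A Fano $3$-fold $X$ has {\it index $1$} if $-K_X$ generates $\Cl(X)$ modulo torsion, and it is {\it prime} if $-K_X$ generates $\Cl(X)$. A minimal set of generators of the ring
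\[R(X,-K_X)=\bigoplus_{d\geq 0}H^0(X,-dK_X)\]
embeds $X$ in a weighted projective space. The {\it codimension} of an index $1$ Fano $3$-fold is the codimension of this embedding. Rigid examples become scarce as the codimension grows, and those in the literature have codimension at most $4$. We review them in \S\ref{prelim}. This has led to the following two questions.

\begin{question}[{Ahmadinezhad and Okada \cite[Question 1.3]{AO}}]\label{qAO}
Is there a small number $n$, such as $4$ or $5$, for which every Fano $3$-fold of codimension greater than $n$ is birationally non-rigid?
\end{question}

\begin{question}[{Duarte Guerreiro and Okada \cite[Question 69]{DO}}]\label{qDO}
Can a Fano $3$-fold of codimension at least $5$ be birationally rigid, or at least solid?
\end{question}

We study three families of Fano $3$-folds, each of which is a Galois cover of a simple variety. In one family no Sarkisov link exists. In the other two, every singular point starts a link, and a Galois symmetry of the midpoint forces the link to return to the variety it started from. The result is the following, where exponents indicate repeated weights.

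\begin{theorem}\label{main}
Let $X^{(5)}$, $X^{(11)}$ and $X^{(14)}$ be general members of the three families constructed in \S\ref{models}. They are quasi-smooth Fano $3$-folds of index $1$, all their singular points are of type $\half$, and they have the following invariants.
\[\begin{array}{c|c|c|c|c|c}
X&\text{ambient space}&\text{codim.}&-K_X^3&\#\operatorname{Sing}X&\Cl(X)\\ \hline
X^{(5)}&\PP(1,2^4,3^4)&5&1&10&\Z\\
X^{(11)}&\PP(2^3,3^4,4^4,5^3,6)&11&1/2&13&\Z\oplus(\Z/2)^2\\
X^{(14)}&\PP(2^4,3^7,4^7)&14&1&14&\Z\oplus(\Z/2)^3
\end{array}\]
The $3$-fold $X^{(11)}$ is birationally superrigid. The $3$-folds $X^{(5)}$ and $X^{(14)}$ are birationally rigid, and their groups of birational automorphisms contain, with finite index, the free product of $10$, respectively $14$, copies of $\Z/2$.
\end{theorem}

Thus Question~\ref{qDO} has a positive answer, already for prime Fano $3$-folds. A number $n$ as in Question~\ref{qAO} must be at least $14$, and it must be at least $5$ if one only considers prime Fano $3$-folds.

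\section{Mori fibre spaces and maximal singularities}\label{prelim}

Here we recall what is known, and reduce Theorem~\ref{main} to statements about the blow ups of the singular points.

\begin{defi}\label{Mfs}
A {\it Mori fibre space} is a $\Q$-factorial terminal projective variety $X$ with a contraction $X\to S$ of relative Picard number $1$, such that $\dim S<\dim X$ and $-K_X$ is relatively ample.
\end{defi}

\subsection*{Rigid models in low codimension}
We refer to \cite{ABR} for the lists of Fano $3$-folds of index $1$. In codimension $1$ all $95$ families are birationally rigid. This is due to Corti, Pukhlikov and Reid \cite{CPR} for general members, and to Cheltsov and Park \cite{CP} for all quasi-smooth members. In codimension $2$ the general member is rigid in $19$ of the $85$ families \cite{IP,O1}, see also \cite{AZ,O3}. In codimension $3$ this holds in $3$ of the $70$ families \cite{AO}. Finally, Okada \cite{O2} found superrigid families in codimension $4$. A recent survey is \cite{DO}.

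\subsection{Maximal singularities}\label{maximal}
For the rest of this section $X$ is a Fano $3$-fold of index $1$, we write $A=-K_X$, and we assume that
\begin{equation}\label{star}\tag{$\ast$}
\begin{gathered}
\text{all singular points of $X$ are of type $\textstyle\half$,}\\
\text{$A^3\leq 1$, and $|4A|$ is base point free.}
\end{gathered}
\end{equation}

For a singular point $P$, let $f\colon Y\to X$ be its Kawamata blow up \cite{Kaw}. Locally this is the quotient of the ordinary blow up of $0\in\C^3$ by $\pm1$. The $3$-fold $Y$ is smooth along the exceptional divisor $E=E_P\cong\PP^2$, whose normal bundle is $\mathcal{O}(-2)$. Omitting pull backs from the notation, we have
\[B:=-K_Y=A-\tfrac12E,\qquad B|_E=\mathcal{O}(1),\qquad B^2\cdot E=1,\qquad B^3=A^3-\tfrac12 .\]
The order of a section of $dA$ along $E$ is half of its multiplicity on the local cover $\C^3$. In particular, a section of $2A$ that vanishes at $P$ gives a section of $2B$.

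A mobile linear system $\M$ on $X$ satisfies $\M\sim_\Q nA$ for a positive integer $n$, its {\it degree}. We define $\nu_P=\nu_P(\M)$ by writing the birational transform of $\M$ on $Y$ as
\[\M_Y\sim_\Q nB-\nu_PE=nA-\left(\tfrac n2+\nu_P\right)E.\]
We use two standard results.

\begin{theorem}[{Noether--Fano inequality \cite[Theorem 4.2]{Co1}}]\label{NF}
For every Mfs $X'\to S'$ there is a very ample linear system on $X'$ with the following property. Let $\chi\colon X\dashrightarrow X'$ be a birational map and let $\M\sim_\Q nA$ be the transform of this system. If $(X,\frac1n\M)$ is canonical, then $\chi$ is an isomorphism.
\end{theorem}

\begin{theorem}[{$4n^2$-inequality, see \cite[\S3]{Co2}}]\label{4n2}
Suppose that a smooth point $p\in X$ is the centre of a divisor with negative discrepancy for $(X,\frac1n\M)$. Then $\mult_p(M_1\cdot M_2)>4n^2$ for general $M_1,M_2\in\M$.
\end{theorem}

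The next two lemmas are instances of the exclusion methods of \cite{CPR}.

\begin{lm}\label{exclusion}
If $\nu_P\leq0$ for every singular point $P$, then $(X,\frac1n\M)$ is canonical.
\end{lm}
\begin{proof}
Recall that at a smooth point the pair is canonical if $\M$ has multiplicity at most $n$ there. On the blow up of a singular point $P$ we have
\[K_Y+\tfrac1n\M_Y=f^*\left(K_X+\tfrac1n\M\right)-\tfrac{\nu_P}{n}E .\]
A general member of $\M_Y$ cuts on $E$ a plane curve of degree $n+2\nu_P\leq n$. Hence its multiplicity is at most $n$ at every point of $E$, and $(Y,\frac1n\M_Y)$ is canonical near $E$. As $\nu_P\leq 0$, the pair $(X,\frac1n\M)$ is canonical near $P$.

A non-canonical centre therefore lies in the smooth locus. If it is a curve $C$, then $\mult_C\M>n$ and $A\cdot C\geq 1$, so that
\[n^2\geq A\cdot M_1\cdot M_2>n^2A\cdot C\geq n^2 ,\]
a contradiction. Suppose it is a point $p$. Since $|4A|$ defines a finite morphism, a general $D\in|4A|$ through $p$ contains no component of $M_1\cap M_2$. Then $4n^2\geq D\cdot M_1\cdot M_2\geq\mult_p(M_1\cdot M_2)$, which contradicts Theorem~\ref{4n2}.
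\end{proof}

\begin{lm}\label{test}
Let $\Sigma$ be a set of exactly $2A^3$ singular points of $X$. Suppose that the class $N=A-\frac12\sum_{P\in\Sigma}E_P$ is nef on the blow up of these points. Then $\sum_{P\in\Sigma}\nu_P\leq0$ for every mobile system.
\end{lm}
\begin{proof}
Intersecting $N^2$ with the transform of the system gives
\[0\leq nA^3-\sum_{P\in\Sigma}\left(\tfrac n2+\nu_P\right)=-\sum_{P\in\Sigma}\nu_P.\qedhere\]
\end{proof}

Note that $N$ is ample on each $E_P$. Given some sections of positive multiples of $N$, it is therefore enough to test nefness on the transforms of those curves in $X$ along which all these sections vanish.

\subsection{A symmetric 2-ray game}\label{game}
Assume now that $A^3=1$, so that $B^3=\frac12$. The following proposition plays the 2-ray game \cite[\S2.2]{Co2} on $Y$ by reflecting it in its midpoint. This is the mechanism behind the quadratic involutions of \cite{CPR}, where the midpoint is a double cover. We need it for larger Galois groups.

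\begin{prop}\label{reflection}
Let $h\colon Y\to T$ be a surjective morphism to a normal projective $3$-fold, such that $B$ is $\Q$-linearly equivalent to the pull back of an ample $\Q$-divisor. Suppose that
\begin{enumerate}[(i)]
\item the extension $\C(Y)/\C(T)$ is Galois with group $\Gamma\cong(\Z/2)^k$,
\item the surface $h(E)$ is not in the branch locus of this extension,
\item and the degree of $E\to h(E)$ is less than $|\Gamma|$.
\end{enumerate}
Then there is a birational involution $\tau_P$ of $X$, which is a Sarkisov link centred at $P$. It transforms a mobile system with invariants $n$ and $\nu_P$ into one with invariants
\begin{equation}\label{untwist}
n'=n-4\nu_P\qquad\text{and}\qquad \nu'_P=-\nu_P.
\end{equation}
\end{prop}
\begin{proof}
The map $h|_E$ is finite because $B|_E$ is ample, so $h(E)$ is indeed a surface. Let $Y\xrightarrow{\psi}\overline Y\to T$ be the Stein factorisation. Then $\overline Y$ is the normalisation of $T$ in $\C(Y)$, so $\Gamma$ acts on it biregularly. Moreover $\psi$ is birational and $K_Y=\psi^*K_{\overline Y}$. By (ii), the order of the stabiliser of $\psi(E)$ in $\Gamma$ is the degree of $E\to h(E)$. By (iii) we can choose an involution $\tau\in\Gamma$ that moves $\psi(E)$.

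Since $Y$ is terminal, its prime divisors are exactly the divisorial valuations of discrepancy $0$ with respect to $\overline Y$. Hence $\tau$ acts on $Y$ as an isomorphism in codimension one. It induces an involution of $\Cl(Y)\otimes\Q=\Q B\oplus\Q E$ that fixes $B$. This involution does not fix the class of $E$, because $E$ is exceptional and $\tau^*E$ is a different prime divisor. Therefore $\tau^*E\sim_\Q aB-E$ for some $a\in\Q$. For any divisor $D$, the number $B^2\cdot D=K_{\overline Y}^2\cdot\psi_*D$ is preserved by $\tau$. Taking $D=E$ gives $1=\frac a2-1$, that is,
\[\tau^*E\sim_\Q4B-E .\]
Let $\tau_P$ be the induced involution of $X$. Then (\ref{untwist}) follows from
\[\tau^*(nB-\nu_PE)\sim_\Q(n-4\nu_P)B+\nu_PE.\]

A prime divisor $D$ contracted by $\psi$ would have $B^2\cdot D=0$, and so would be proportional to $2B-E$. Then $D+\tau^*D\sim_\Q0$, which is impossible. So $\psi$ is small. It is not an isomorphism, as $(4B-E)^3=-44$ while $E^3=4$. Since $\tau^*E$ is opposite to $E$ over $\overline Y$, the map $\tau$ is the flop, and $\tau_P$ is the link
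\[\xymatrixcolsep{2.2pc}\xymatrixrowsep{2.2pc}
\xymatrix{
&Y\ar[ld]_{f}\ar[rd]_{\psi}\ar@{-->}[rr]^{\tau}&&Y\ar[ld]^{\tau\circ\psi}\ar[rd]^{f}&\\
X&&\overline Y&&X
}\]
\end{proof}

\section{The three models and their singularities}\label{models}

\subsection{The prime model}\label{model5}
The first model is a double cover of a quartic symmetroid in $\PP^4$. Its anticanonical surface is a ten-nodal symmetric determinantal quartic. The rings attached to such surfaces go back to Catanese \cite{Cat}, and Coughlan \cite{Cou} extended this K3 surface to Fano varieties by a projection method. We construct our $3$-fold as a linear section of a quotient by a special orthogonal group, as Ottem and Rennemo \cite{OR} do for other rank loci.

Let $SO_3$ act on $4\times3$ matrices $U$ by right multiplication, and let $S$ be the graded ring of invariants. It has dimension $9$. It is factorial, since $SO_3$ is connected and has no non-trivial characters, and it is Cohen--Macaulay \cite{HR}. By the first fundamental theorem \cite{Weyl}, it is generated by the entries $m_{ij}$ of the symmetric matrix $M=UU^t$, of degree $2$, and the signed maximal minors $z=(z_1,\dots,z_4)^t$ of $U$, of degree $3$. They satisfy
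\begin{equation}\label{eqS}
Mz=0\qquad\text{and}\qquad zz^t=\adj M,
\end{equation}
and the even part of $S$ is $\C[m_{ij}]/(\det M)$.

The variety $\Spec S$ is smooth where $\rank M\geq2$. Indeed, write
\[M=\begin{pmatrix}M_1&M_2\\M_2^t&M_3\end{pmatrix},\qquad z=\begin{pmatrix}z'\\z''\end{pmatrix}\]
in blocks of size $2$. Using the action of $SL_4$ we may assume that $M_3$ is invertible. Then (\ref{eqS}) gives
\[z''=-M_3^{-1}M_2^tz'\quad\text{and}\quad \det(M_3)\adj(M_1-M_2M_3^{-1}M_2^t)=z'(z')^t .\]
So the nine entries of $M_2$, $M_3$ and $z'$ embed this chart as a closed subvariety of $(\det M_3\neq0)\subset\C^9$. By dimension, the embedding is an isomorphism.

Add a variable $x$ of degree $1$ and put $W=\Proj S[x]$. The forms $x^2$ and $m_{ij}$ define a finite morphism $W\to\PP^{10}$. It is the quotient by the involution $\iota\colon x\mapsto-x$, and its image is the quartic $(\det M=0)$. We define $X=X^{(5)}$ to be the preimage of a general linear subspace $\PP^4\subset\PP^{10}$. Thus $X=\Proj R$, where $R$ is the quotient of $S[x]$ by six general elements of degree $2$. Let $y_0=x^2,y_1,\dots,y_4$ be coordinates on $\PP^4$. Then $M$ becomes a general symmetric matrix of linear forms in the $y_i$, and we have a double cover
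\[\varphi\colon X\to Z=X/\iota=(\det M=0)\subset\PP^4 .\]

\begin{lm}\label{inv5}
The $3$-fold $X^{(5)}$ is a quasi-smooth prime Fano $3$-fold satisfying~{\rm(\ref{star})}, with the invariants listed in Theorem~\ref{main}. Its anticanonical ring is $R$, and $R$ is factorial.
\end{lm}
\begin{proof}
The locus $(\rank M\leq1)\subset\PP^{10}$ has dimension $4$, so it misses our $\PP^4$. By Bertini's theorem $\Spec R$ is smooth outside the vertex. It is Cohen--Macaulay of dimension $4$, hence $R$ is a normal domain.

The group $\C^*$ acts freely on the punctured cone, except along $(x=z=0)$, where the stabiliser is $\pm1$. By (\ref{eqS}) this locus is given by $y_0=0$ and $\rank M\leq2$. Symmetric $4\times 4$ matrices of rank at most $2$ form a variety of codimension $3$ and degree $10$, so we get ten points of $X$. On a slice transversal to the corresponding orbit, $-1$ acts with an isolated fixed point. Hence these points are of type $\half$, and $X$ is smooth elsewhere. As the action is free in codimension one, $R=\bigoplus H^0(X,dA)$, where for the moment $A$ denotes the divisor $(x=0)$.

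The complement of the prime divisor $(x=0)$ in $W$ is $\Spec S$, which is factorial. So this divisor generates $\Cl(W)$. By Ravindra and Srinivas \cite[Theorem 1]{RS}, the class group of a normal projective variety of dimension at least $4$ restricts isomorphically to that of a general member of an ample base point free linear system. Applying this six times gives $\Cl(X)=\Z A$. In particular, $X$ is $\Q$-factorial of Picard number $1$, and $\Cl(R)=\Cl(X)/\Z A=0$.

The fixed locus of $\iota$ in $X$ consists of the surface $A$ and the curve $(z=0)$. Since $\varphi^*\mathcal{O}(1)=2A$, we obtain
\[K_X=\varphi^*K_Z+A=-A\qquad\text{and}\qquad 8A^3=2\cdot4 ,\]
and $|2A|$ is base point free. Finally, $R_1=\langle x\rangle$, $R_2=\langle x^2,y_1,\dots,y_4\rangle$ and $R_3=xR_2\oplus\langle z_1,\dots,z_4\rangle$ have dimensions $1$, $5$ and $9$. So the nine generators $x,y_1,\dots,y_4,z_1,\dots,z_4$ are minimal.
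\end{proof}

\subsection{The two quotient models}\label{quotients}
The other two models are quotients $X=V/G$ of complete intersections. They appear as Nos.~35 and~42 in the classification of Hausen, Mauz and Wrobel \cite[Theorem 1.3]{HMW}. We describe them in the form that we need.

For $X^{(11)}$, give $t_1,t_2,t_3$ degree $2$ and $w$ degree $4$. Take general quadratic forms $\alpha_1,\alpha_2,\alpha_3$ in the $t_i$, and let $R_V$ be the ring obtained from $\C[t_1,t_2,t_3,w]$ by adjoining the square roots
\begin{equation}\label{eq11}
x_i^2=t_i,\qquad y_i^2=w-\alpha_i(t),\qquad i=1,2,3 .
\end{equation}
Then $V=\Proj R_V$ is a complete intersection $V_{4,4}\subset\PP(1,1,1,2,2,2)$. Let $G=\{1,g_1,g_2,g_3\}$, where $g_i$ changes the signs of $x_j,x_k,y_j,y_k$ for $\{i,j,k\}=\{1,2,3\}$.

For $X^{(14)}$, take general linear forms $\ell_1,\dots,\ell_7$ in variables $t_0,\dots,t_3$ of degree $2$. Let $R_V$ be obtained from $\C[t_0,\dots,t_3]$ by adjoining the square roots
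\begin{equation}\label{eq14}
x_i^2=\ell_i(t),\qquad i=1,\dots,7 .
\end{equation}
Then $V=\Proj R_V$ is a complete intersection $V_{2,2,2}\subset\PP^6$. Identify the indices, written in binary, with the non-zero vectors of $\F_2^3$. The {\it lines}, that is, the triples with sum zero, are
\[123,\quad145,\quad167,\quad246,\quad257,\quad347,\quad356 .\]
An element $g$ of $G=\Hom(\F_2^3,\F_2)$ acts by $x_i\mapsto(-1)^{g(i)}x_i$. If $g\neq0$, it changes the signs of the four variables outside a line.

\begin{lm}\label{invquot}
The $3$-folds $X^{(11)}$ and $X^{(14)}$ are quasi-smooth Fano $3$-folds of index $1$ satisfying~{\rm(\ref{star})}, with the invariants listed in Theorem~\ref{main}.
\end{lm}
\begin{proof}
In both cases the right hand sides of the equations define a simple normal crossing divisor on $\C^4\setminus0$, with at most three components through any point. Hence $\Spec R_V$ is smooth outside the vertex, and at most three coordinates vanish at a point of $V$. Being a $4$-dimensional complete intersection with an isolated singularity, $R_V$ is factorial \cite[Exp.~XI]{SGA2}. By adjunction $-K_V=\mathcal{O}(1)$, and $-K_V^3$ equals $2$ and $8$ respectively.

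A non-trivial element of $G$ changes exactly four signs and preserves each equation. So $G$ acts freely on the punctured cone, and fixes the residue form that generates its canonical module. It follows that $R(X,-K_X)=R_V^G$, that $X$ is quasi-smooth, and that $\Cl(X)$ is the character group of $\C^*\times G$, with $A=-K_X$ generating it modulo torsion. Also $A^3=-K_V^3/|G|$, and the $t_i$, together with $w$ in the first case, show that $|4A|$ is base point free. It remains to find the singular points and the generators.

\smallskip
\noindent{\it The case $X^{(11)}$.} The singular points of $V$ are the four points $(0\!:\!0\!:\!0\!:\!1\!:\!\pm1\!:\!\pm1)$. They are of type $\half$ and form a free $G$-orbit. Away from them, the fixed locus of $g_i$ is $(x_i=y_j=y_k=0)$, which consists of eight smooth points of $V$. These three sets are disjoint. So $X$ has $1+24/2=13$ singular points, all of type $\half$.

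The ring $R_V$ is free over $\C[t,w]$, with the square-free monomials in $x,y$ as a basis. The invariant ones are the eight square-free products of $x_1y_1,x_2y_2,x_3y_3$, together with $x_1x_2x_3$, $x_jx_ky_i$, $x_iy_jy_k$ and $y_1y_2y_3$. Hence $R_V^G$ is generated by
\[\begin{array}{c|c|c|c|c|c}
\text{degree}&2&3&4&5&6\\ \hline
\text{generators}&t_i&x_iy_i,\ x_1x_2x_3&w,\ x_jx_ky_i&x_iy_jy_k&y_1y_2y_3
\end{array}\]
A product of two or more of these, of degree at most $6$, is either divisible by some $t_i$ or is a basis element $x_iy_ix_jy_j$. So these $15$ generators are minimal.

\smallskip
\noindent{\it The case $X^{(14)}$.} Here $V$ is smooth. The element of $G$ attached to a line $L$ has fixed locus $(x_i=0,\ i\in L)$. It consists of eight points, lying over the point $p_L=(\ell_i=0,\ i\in L)$ of $\PP^3$. These seven sets are disjoint. So $X$ has $56/4=14$ singular points of type $\half$, two over each $p_L$.

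The ring $R_V$ is free over $\C[t]$, with the square-free monomials as a basis. The monomial $\prod_{i\in J}x_i$ is invariant exactly when $J$ is empty, a line, the complement of a line, or the whole set. The last of these is a product of two others. Hence $R_V^G$ is generated by the four $t_i$, seven cubic monomials and seven quartic monomials. The only products of degree at most $4$ are the $t_it_j$, so these $18$ generators are minimal.
\end{proof}

\subsection{The strategy}
By Lemma~\ref{exclusion} only the singular points matter. On $X^{(11)}$ we exclude them with Lemma~\ref{test}. On $X^{(5)}$ and $X^{(14)}$ we project from a singular point, show that the projection is a Galois cover, and apply Proposition~\ref{reflection}. Lemma~\ref{test}, applied to pairs of points, then shows that the resulting involutions satisfy no further relations.

\section{The birational maps}

Throughout this section $P$ is a singular point of $X$, and $Y$, $E$ and $B$ are as in \S\ref{maximal}.

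\subsection{Blowing up a point in codimension five}
Let $X=X^{(5)}$. Keeping $y_0=x^2$, choose coordinates so that $\varphi(P)=(0\!:\!0\!:\!0\!:\!0\!:\!1)$. The matrix $M$ has rank $2$ at $P$. After acting by $SL_4$ we may therefore write
\[M=\begin{pmatrix}
m_{11}&m_{12}&m_{13}&m_{14}\\
m_{12}&m_{22}&m_{23}&m_{24}\\
m_{13}&m_{23}&m_{33}&m_{34}+y_4\\
m_{14}&m_{24}&m_{34}+y_4&m_{44}
\end{pmatrix},\]
where the $m_{ij}$ now denote linear forms in $y_0,\dots,y_3$.

The local cover of $P\in X$ is the slice $(y_4=1)$ of the cone. It carries the commuting involutions $-1$ and $\iota$, and $\iota$ fixes a divisor pointwise. So there are analytic coordinates $s,u,v$ in which $-1$ acts as a scalar and $\iota(s,u,v)=(-s,u,v)$. The germ of $Z$ at $\varphi(P)$ is the quotient by both involutions, and its maximal ideal is minimally generated by
\[s^2,\quad u^2,\quad uv,\quad v^2 .\]
This ideal is also generated by $y_0,\dots,y_3$. Hence $y_0,\dots,y_3$, viewed as sections of $2B$, restrict on $E=\PP^2_{s:u:v}$ to a basis of the span of these four monomials. They have no common zero on $E$, and their only common zero on $X$ is $P$. We obtain a morphism
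\[h=(y_0:y_1:y_2:y_3)\colon Y\to\PP^3\]
of degree $(2B)^3=4$, which maps $E$ with degree $2$ onto a quadric cone.

\begin{theorem}\label{link5}
The morphism $h$ satisfies the hypotheses of Proposition~\ref{reflection}. In particular, each of the ten singular points $P\in X^{(5)}$ is the centre of an involution $\tau_P$ satisfying {\rm(\ref{untwist})}.
\end{theorem}
\begin{proof}
Put $q=m_{11}m_{22}-m_{12}^2$. The coefficient of $y_4^2$ in $\det M$ is $-q$. The projection $Z\dashrightarrow\PP^3$ has degree $\deg h/\deg\varphi=2$, so $q\neq0$. Three of the equations $zz^t=\adj M$ read
\[z_3^2=F_3,\qquad z_4^2=F_4,\qquad z_3z_4=c-qy_4 ,\]
where $F_3$, $F_4$ and $c$ are cubic forms in $y_0,\dots,y_3$. The third one expresses $y_4$ rationally in $y_0,\dots,y_3,z_3,z_4$. The equations for $z_1z_4$ and $z_2z_4$ then do the same for $z_1$ and $z_2$. Therefore
\[\C(X)=\C(\PP^3)\left(\frac{z_3}{x^3},\frac{z_4}{x^3}\right)=\C(\PP^3)\left(\sqrt{F_3/y_0^3},\ \sqrt{F_4/y_0^3}\right).\]
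This extension has degree $4$, so it is Galois with group $(\Z/2)^2$. This gives (i) and (iii).

The branch divisor is contained in $(y_0F_3F_4=0)$. Suppose it contains the quadric $h(E)$. Then one of the cubics, say $F_4$, has a linear factor, so $z_4^2$ has a factor of degree $2$ in $R$. On the other hand $z_4$ is irreducible in $R$, because $R_1=\langle x\rangle$ and $z_4\notin xR_2$. Since $R$ is factorial, every factor of $z_4^2$ has degree $0$, $3$ or $6$. This contradiction proves (ii).
\end{proof}

\subsection{Blowing up a point in codimension fourteen}
Let $X=X^{(14)}$. After relabelling and rescaling the variables, $P$ is the image of the point $\widetilde P=(0\!:\!0\!:\!0\!:\!1\!:\!1\!:\!1\!:\!1)$ of $V$. The other singular point $P'$ over $p_{123}$ is the image of $(0\!:\!0\!:\!0\!:\!1\!:\!1\!:\!1\!:\!-1)$. The differences of $\ell_4,\dots,\ell_7$ vanish at $p_{123}$, so they are linear forms in $\ell_1,\ell_2,\ell_3$. Put
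\[y_1=x_4x_5-x_6x_7,\qquad y_2=x_4x_6-x_5x_7,\qquad y_3=x_4x_7-x_5x_6 .\]
The group $G$ acts on $y_i$ and on $x_i$ by the same character. The squares $w_i=y_i^2$ are sections of $4A$, and
\begin{equation}\label{diff}
\begin{aligned}
w_1-w_2&=(\ell_4-\ell_7)(\ell_5-\ell_6),\\
w_1-w_3&=(\ell_4-\ell_6)(\ell_5-\ell_7),\\
w_2-w_3&=(\ell_4-\ell_5)(\ell_6-\ell_7)
\end{aligned}
\end{equation}
are non-zero quadratic forms in $\ell_1,\ell_2,\ell_3$.

In the chart $(x_4=1)$, the functions $x_1,x_2,x_3$ are local coordinates at $\widetilde P$, and $x_j=1+\frac12(\ell_j-\ell_4)+\cdots$ for $j\geq4$. Hence $y_1$ has multiplicity $2$ at $\widetilde P$, with leading term
\[\lambda_1=\tfrac12(\ell_4+\ell_5-\ell_6-\ell_7).\]
This is a linear form in $x_1^2,x_2^2,x_3^2$, and it is non-zero because $\ell_4,\dots,\ell_7$ are linearly independent. In the same way $y_2$ and $y_3$ have non-zero leading terms $\lambda_2$ and $\lambda_3$. So $w_i$ is a section of $4B$, which restricts to $\lambda_i^2$ on $E=\PP^2_{x_1:x_2:x_3}$.

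The sections $\ell_1,\ell_2,\ell_3$ of $2B$ have no common zero on $E$. Their only common zero on $Y$ is $P'$, where $w_1\neq0$. We obtain a morphism
\[h=(\ell_1:\ell_2:\ell_3:w_1)\colon Y\to T=\PP(1,1,1,2)\]
with $h^*\mathcal{O}(2)=4B$. Its degree is $(4B)^3/\mathcal{O}(2)^3=32/4=8$.

\begin{theorem}\label{link14}
The morphism $h$ satisfies the hypotheses of Proposition~\ref{reflection}. In particular, each of the fourteen singular points $P\in X^{(14)}$ is the centre of an involution $\tau_P$ satisfying {\rm(\ref{untwist})}.
\end{theorem}
\begin{proof}
By (\ref{diff}) we can regard $w_1,w_2,w_3$ as forms on $T$, and they define three distinct prime divisors. For $\{i,j,k\}=\{1,2,3\}$ the function $x_jx_ky_i/\ell_1^2$ is $G$-invariant, so it lies in $\C(X)$. Its square is
\[\ell_j\ell_kw_i/\ell_1^4\in\C(T).\]
The orders along the divisors $(w_i=0)$ show that these three elements of $\C(T)^*$ are independent modulo squares. Their square roots generate an extension of degree $8$, which must be $\C(X)$. This proves (i), with $\Gamma=(\Z/2)^3$.

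The branch divisor is contained in $(\ell_1\ell_2\ell_3w_1w_2w_3=0)$. None of these six sections vanishes identically on $E$, which proves (ii). Finally, $h|_E$ is the map $(x_1^2:x_2^2:x_3^2:\lambda_1^2)$. As $\lambda_1$ is a form in the $x_i^2$, this map has degree $4$ onto its image, which proves (iii).
\end{proof}

\subsection{Blowing up a point in codimension eleven}
Let $X=X^{(11)}$. Now $B^3=0$, and no link arises.

\begin{prop}\label{nolink}
For every singular point $P\in X^{(11)}$ the divisor $B$ is nef. Consequently $\nu_P\leq0$ for every mobile system.
\end{prop}
\begin{proof}
The second claim follows from the first by Lemma~\ref{test}. If $P$ is the image of the singular points of $V$, then $t_1,t_2,t_3$ are sections of $2B$ whose only common zero on $X$ is $P$. So $B$ is nef.

Otherwise we may assume that $x_3=y_1=y_2=0$ at $P$. The remaining coordinates are then non-zero. There are two points $\widetilde P_\pm\in V$ over $P$. They are exchanged by $g_1$, and they satisfy $x_2=\pm\mu x_1$ for some $\mu\neq0$. The forms $t_3$ and $t_2-\mu^2t_1$ are sections of $2B$. On their common zero locus each $\alpha_i$ is a constant multiple of $x_1^4$. Evaluating (\ref{eq11}) at $P$, we see that on this locus $\alpha_1=\alpha_2$ and $\alpha_1-\alpha_3=\gamma x_1^4$ with $\gamma\neq0$. So the locus, on $V$, is the union of the four curves
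\[x_3=0,\qquad x_2=\pm\mu x_1,\qquad y_2=\pm y_1,\qquad y_3^2=y_1^2+\gamma x_1^4 .\]
Each of them is an irreducible curve $C$ of degree $4$ in $\PP(1,2,2)$, so $-K_V\cdot C=1$. It passes through exactly one of the points $\widetilde P_\pm$, and is smooth there.

The blow up of $V$ at $\widetilde P_\pm$ is finite over $Y$, and $B$ pulls back to $-K_V-\widetilde E_+-\widetilde E_-$, where $\widetilde E_\pm$ are the exceptional divisors. This class has degree $1-1=0$ on the transform of $C$. Hence $B$ is nef.
\end{proof}

\section{The relations among the links}

\subsection{Blowing up two points}
We first show that a mobile system can be untwisted at no more than one point.

\begin{lm}\label{pairs}
Let $X$ be $X^{(5)}$ or $X^{(14)}$, and let $P\neq Q$ be singular points. Then $\nu_P+\nu_Q\leq0$ for every mobile system on $X$.
\end{lm}
\begin{proof}
By Lemma~\ref{test} it is enough to show that $N=A-\frac12E_P-\frac12E_Q$ is nef.

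Let $X=X^{(5)}$. The points $\varphi(P)$ and $\varphi(Q)$ are two matrices of rank $2$ in a general linear space $\PP^3$ of symmetric matrices. The triples consisting of two distinct rank $2$ points and a $\PP^3$ through them form an irreducible variety. So, for a general $\PP^3$, any two of its ten rank $2$ points form a general pair, and the line through them contains an invertible matrix. Thus this line is not contained in $Z$. The linear forms vanishing on it are sections of $2N$ with finitely many common zeros on $X$, so $N$ is nef.

Let $X=X^{(14)}$. If $P$ and $Q$ lie over the same point $p_L$, then the $\ell_i$ with $i\in L$ are sections of $2N$ with finitely many common zeros. Otherwise we may assume that they lie over $p_{123}$ and $p_{145}$. Let $\Lambda\subset(\ell_1=0)$ be the line joining these two points. The linear forms in $t$ that vanish on $\Lambda$ are sections of $2N$. Of the monomials $x_2x_3$, $x_4x_5$ and $x_6x_7$, only the first vanishes at $P$ and only the second vanishes at $Q$. So there is a $G$-eigenvector
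\[y=a\,x_2x_3+b\,x_4x_5-x_6x_7\]
that vanishes over both points. It is even with respect to both local involutions, so it has multiplicity at least $2$ there, and $y^2$ is a section of $4N$.

Suppose that $y$ vanishes on an irreducible curve $C\subset V$ lying over $\Lambda$. The forms $\ell_2\ell_3$ and $\ell_4\ell_5$ are squares on $\Lambda$, so $x_2x_3$ and $x_4x_5$ agree on $C$ with linear forms in $t$. Then so does $x_6x_7$, and $\ell_6\ell_7$ is a square on $\Lambda$. This means that $p_{167}\in\Lambda$. But for general $\ell_i$ the points $p_{123}$, $p_{145}$ and $p_{167}$ are not collinear. Hence our sections have finitely many common zeros, and $N$ is nef.
\end{proof}

\subsection{Pliability of the models}
We can now put the pieces together.

\begin{proof}[Proof of Theorem~\ref{main}]
The invariants and condition (\ref{star}) were established in Lemmas~\ref{inv5} and~\ref{invquot}. Let $\chi\colon X\dashrightarrow X'$ be a birational map to a Mfs, and let $\M\sim_\Q nA$ be as in Theorem~\ref{NF}.

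If $X=X^{(11)}$, then $(X,\frac1n\M)$ is canonical by Proposition~\ref{nolink} and Lemma~\ref{exclusion}. So $\chi$ is an isomorphism, and $X^{(11)}$ is birationally superrigid.

Let $X$ be $X^{(5)}$ or $X^{(14)}$. For each singular point fix an involution $\tau_P$ as in Theorem~\ref{link5} or Theorem~\ref{link14}. If $\chi$ is not an isomorphism, then $\nu_P>0$ for some $P$, by Theorem~\ref{NF} and Lemma~\ref{exclusion}. By (\ref{untwist}), the system attached to $\chi\circ\tau_P$ has degree $n-4\nu_P<n$. Degrees are positive integers, so after finitely many steps we reach an isomorphism
\[\chi\circ\tau_{P_1}\circ\dots\circ\tau_{P_r}\colon X\to X'.\]
Hence $X$ is birationally rigid, and $\Bir(X)=\Aut(X)\cdot\Phi$, where $\Phi$ is the group generated by the $\tau_P$. The linear algebraic group $\Aut(X)$ is finite, as otherwise $X$ would be ruled, contradicting rigidity. So $\Phi$ has finite index in $\Bir(X)$.

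It remains to see that $\Phi$ is the free product of the groups $\langle\tau_P\rangle$. Suppose that a mobile system has $\nu_P<0$. By (\ref{untwist}), its transform under $\tau_P$ has larger degree and has $\nu_P>0$. By Lemma~\ref{pairs}, this transform has $\nu_Q<0$ for all $Q\neq P$. Now start with $|4A|$, for which $\nu_P=-2$ for every $P$. Along any non-empty word in the $\tau_P$ with no two equal consecutive letters, the degree increases at each step. Such a word is therefore not the identity.
\end{proof}

The large codimension of $X^{(11)}$ and $X^{(14)}$ comes with torsion in the class group, and our argument gives no prime example beyond codimension $5$. We leave this case open.

\begin{question}
Is there a birationally rigid prime Fano $3$-fold of codimension at least $6$?
\end{question}

\end{document}
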